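\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\gsp}{g^{\mathrm{sp}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
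\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}

\title[The rank two symmetry of BPS categories]{A short proof of the rank two symmetry of BPS categories for Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
P\u adurariu and Toda conjectured that the BPS categories of $L$-twisted Higgs bundles on a curve of genus $g$ are symmetric in the Euler characteristic and the weight. In rank two they proved this for $g=0$, and for $\deg L$ large when there are no strictly semistable objects.

We give one argument which covers both results, for $\mathrm{GL}(2)$ and for $\mathrm{SL}(2)/\mathrm{PGL}(2)$. It proves the rank two conjecture whenever $\deg L>2g-2$. The only derived equivalence that it quotes is Mukai's, for smooth spectral curves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
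\tableofcontents

\section{Introduction}

Fix a smooth projective complex curve $C$ of genus $g$ and a line bundle $L$ of degree $l>2g-2$. The Hitchin fibration for $L$-twisted Higgs bundles is generically a family of Jacobians, so it is generically self-dual. P\u adurariu and Toda \cite{PT} conjectured an extension of this duality to the whole Hitchin base, and their main theorems establish two cases of it in rank two. We give a simpler proof of those theorems.

\subsection{Quasi-BPS categories in rank two}\label{subsec:def}
Let $\cM^L(2,\chi)$ be the stack of semistable pairs $(E,\theta\colon E\to E\otimes L)$ with $E$ of rank two and $\chi(E)=\chi$. A subscript $w$ on a derived category selects the complexes on which scalar automorphisms act with weight $w$. In rank two, the \emph{quasi-BPS category}
\[
\TT^L(2,\chi)_w\subset D^b(\cM^L(2,\chi))_w
\]
of \cite[Definition~3.1]{PT} is given by the following condition. At each point $E_1\oplus E_2$, with $E_1,E_2$ Higgs line bundles, every weight $a$ of $\Aut(E_1)=\CC^*$ on the derived fiber satisfies
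\begin{equation}\label{window}
|2a-w|\leq l.
\end{equation}
Here $l$ enters as $\dim\Ext^1(E_1,E_2)-\dim\Hom(E_1,E_2)$. For odd $\chi$ the condition is empty.

Let $\cM(\chi)\subset\cM^L(2,\chi)$ be the traceless locus, and define $\TT(\chi)_w\subset D^b(\cM(\chi))_w$ by the same condition. Put $J=\Pic^0(C)$. It acts on $\cM(\chi)$ through the universal line bundle normalized at a point $p_0\in C$. Let
\[
i\colon\cM(\chi)_A\hookrightarrow\cM(\chi),\qquad u\colon\cM(\chi)\to\cM(\chi)/J
\]
be a fiber of $\det\colon\cM(\chi)\to\Pic(C)$ and the quotient map. As in \cite[Section~7.3]{PT}, $\TT^L_{\mathrm{SL}(2)}(\chi)_w$ is the thick subcategory generated by $i^*\TT(\chi)_w$, and $\TT^L_{\mathrm{PGL}(2)}(\chi)_w$ consists of the objects $H$ with $u^*H\in\TT(\chi)_w$.

\subsection{Main result}
The spectral curves have arithmetic genus $\gsp=l+2g-1$. Given $\chi$ and $w$, put
\[
\chi'=w+1-\gsp,\qquad e=\chi-1+\gsp.
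\]
The \emph{BPS condition} on $(2,\chi,w)$ says that $\chi$ or $\chi'$ is odd.

\begin{thm}\emph{(Subsection~\ref{subsec:GL}, Section~\ref{sec:SL})}\label{thm:main}
Let $l>2g-2$, and assume the BPS condition.
\begin{enumerate}
\item There is an equivalence
\[
\TT^L(2,\chi')_{-e}\xrightarrow{\ \sim\ }\TT^L(2,\chi)_w
\]
which is linear over the Hitchin base and restricts to the Fourier--Mukai transform over the locus of smooth spectral curves.
\item There is an equivalence
\[
\TT^L_{\mathrm{PGL}(2)}(\chi')_{-e}\xrightarrow{\ \sim\ }\TT^L_{\mathrm{SL}(2)}(\chi)_w.
\]
\end{enumerate}
\end{thm}

This contains \cite[Theorem~1.8]{PT}, which is the case $g=0$. It also contains \cite[Theorem~1.7]{PT}, where $\chi$ and $\chi'$ are both odd, with $l>\max\{3g-2,2g\}$ in (1) and $l>2g$ in (2).

\begin{remark}\label{rmk:small}
If $g=0$ and $l\leq0$, all the categories above vanish. Indeed, a semistable Higgs bundle then has underlying bundle $\cO(m)^{\oplus2}$, so the stacks of odd Euler characteristic are empty. For even $\chi$, every closed point is decomposable and $w+l$ is odd, so \eqref{window} has no solution. The same holds for even $\chi'$. It also holds for $L=\Omega_{\mathbb P^1}$, which is allowed in \cite[Theorem~1.8]{PT}: the interval in \cite[Definition~3.9]{PT} is then the single point $w/2\notin\mathbb Z$. From now on we assume $l\geq1$, and hence $l\geq g$.
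\end{remark}

\subsection{Outline of the proof}
The kernel is the direct image $\cP$ of the Poincar\'e line bundle. Suppose that $\chi'$ is odd. There are three steps.
\begin{enumerate}
\item An explicit Koszul complex shows that $\cP$ is Cohen--Macaulay (Section~\ref{sec:CM}).
\item This bounds from below the dimension of every component of the locus where two fibers of $\cP$ have nonzero $\Ext$ groups. A dimension count shows that only the diagonal is large enough. Full faithfulness can then be checked over the smooth spectral curves (Section~\ref{sec:dim}).
\item The weights of $\cP$ are constant along the connected family of points $E_1\oplus E_2$. One computation shows that they satisfy \eqref{window}, and another that every representation allowed by \eqref{window} occurs. This identifies the essential image (Section~\ref{sec:image}).
\end{enumerate}
The case of even $\chi'$ and part (2) then follow formally.

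\subsection{Relation to earlier work}
\subsubsection{Other proofs}
The proof in \cite{PT} quotes Li's Cohen--Macaulay extension \cite{Li}, and the duality for reduced curves of Melo--Rapagnetta--Viviani \cite{MRV} and Franco--Hanson--Ruano \cite{FHR}. It also uses a window theorem, a semiorthogonal decomposition into Hall products, and the non-commutative resolutions of \cite{SVdB}. In genus zero it further needs twisted Abel--Jacobi charts and Haiman's isospectral Hilbert scheme \cite{Ha}. We reprove the semistable case of Li's theorem and use none of the other results.

Toda \cite{To1} has proved a Dolbeault Langlands equivalence for $\mathrm{GL}(2)$ and $L=\Omega_C$ over the reduced spectral curves, using limit categories, Hecke operators, \cite{Ha} and \cite{MRV}. A version for $l>2g$ over the whole Hitchin base is announced in \cite[Theorem~4.2]{To2}. We have not seen its proof, and we claim no priority for the statement of Theorem~\ref{thm:main}(1) in that range.

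\subsubsection{Borrowed ideas}
Theorem~\ref{thm:CM} is due to Li. Section~\ref{sec:CM} is a streamlined form of his argument, which combines Arinkin's anti-invariant formula \cite{Ar2} with a blow-up modeled on Drinfeld's construction of automorphic sheaves. The use of the Jacobian action and of the Abel--Jacobi curve in Section~\ref{sec:dim} comes from Arinkin \cite{Ar1}. The comparison of amplitude with codimension comes from Bridgeland--Maciocia \cite{BM} and \cite{Ar2}. That the non-integral curves should be negligible for $l>2g-2$ is suggested by the support theorem of Chaudouard--Laumon \cite{CL}.

The first computation in Lemma~\ref{lem:types} is a special case of \cite[Proposition~5.1]{PT}, and the tensor power in the second appears in \cite[Section~5.3]{PT}. The descent of the kernel in Section~\ref{sec:SL} follows Groechenig--Shen \cite{GS} and \cite{FHR}.

\subsection{Conventions and quoted results}
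Everything is over $\CC$. Functors between derived categories are derived, and $(-)^\vee$ is the derived dual. Besides base change, Grothendieck duality and the standard facts on moduli recalled in Subsection~\ref{subsec:hitchin}, we quote the following.
\begin{itemize}
\item For an abelian scheme, the Poincar\'e bundle $\Lambda$ defines a derived equivalence with the dual abelian scheme \cite{Mu1}, \cite[Theorem~1.1]{Mu2}. For an abelian variety of dimension $g$, its direct image to the dual satisfies \cite[\S13]{Mum}
\begin{equation}\label{mumford}
R\mathrm{pr}_*\Lambda[g]\cong\cO_0.
\end{equation}
\item On line bundles over a flat projective family of curves, the Deligne pairing \eqref{pairing} is bimultiplicative \cite{De,Du}.
\item Let $T$ be a smooth variety. An exact functor out of $D^b(T)$ with both adjoints is fully faithful if it is bijective on all $\Ext$ groups between skyscraper sheaves \cite[Theorem~2.3]{Br}.
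\end{itemize}

\section{Moduli stacks of rank two Higgs bundles}
This section contains the dimension counts that we need and the definition of the kernel. Higgs fields are traceless unless we say otherwise.

\subsection{The Hitchin fibration}\label{subsec:hitchin}
Write $\cM=\cM(\chi)$ and
\[
B=H^0(L^2),\qquad c=\dim B=2l+1-g,\qquad n=c+\gsp.
\]
The Hitchin map $h\colon\cM\to B$ sends $(E,\theta)$ to the section $b$ with $\theta^2=b\cdot\mathrm{id}$. Then $E$ is a sheaf on the spectral curve $C_b=\{z^2=b\}\subset\mathrm{Tot}(L)$. It is a line bundle on $C_b$ exactly when $\theta$ vanishes nowhere \cite{BNR}, and we then call it \emph{regular}.

The stack $\cM$ is smooth of dimension $n-1$, and it has a good moduli space $\pi\colon\cM\to M$ which is projective over $B$ \cite{Ni,Al}. In particular $\pi$ is closed, $\pi_*$ is exact, and each fiber of $\pi$ has a unique closed point, which is polystable. For odd $\chi$ we have $\cM\cong M\times B\CC^*$.

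For $b\neq0$, let $\delta(b)$ be the largest degree of an effective divisor $D$ with $2D\leq\mathrm{div}(b)$.

\begin{lemma}\label{lem:hitchin}
\leavevmode
\begin{enumerate}
\item The locus $\delta(b)=k$ has codimension at least $k$ in $B$. On it, the Jacobian of the normalization of $C_b$ has dimension $\gsp-k$ if $C_b$ is integral, and $\gsp-k+1$ otherwise.
\item The map $h$ is flat and surjective, and the fibers $M_b$ have dimension at most $\gsp$. The regular locus is dense in $\cM_b$ for $b\neq0$, and its complement in $\cM$ has codimension at least two.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the pairs $(D,b)$ with $\deg D=k$ and $2D\leq\mathrm{div}(b)$. Differentiating a local factorization $b=f_1^2f_2$ shows that a tangent vector changes $b$ by a section vanishing on $D$. Such sections have codimension $k$ in $B$, because $\deg L^2(-D)\geq l>2g-2$. The first claim follows by generic smoothness. For maximal $D$, the normalization is the spectral curve of $b$ in $\mathrm{Tot}(L(-D))$. It has $\chi(\cO)=1-\gsp+k$ and one or two connected components.

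(2) Every component of $\cM_b$ has dimension at least $\gsp-1$. A Higgs bundle whose field vanishes exactly on a divisor $D$ is a regular $L(-D)$-twisted Higgs bundle. It is thus a line bundle on a curve of arithmetic genus $\gsp-\deg D$, and these form a stack of dimension $\gsp-1-\deg D$. For $b\neq0$ only finitely many $D$ occur. For $b=0$ the divisor has $\deg D$ parameters, and the remaining locus $\theta=0$ has dimension at most $4g-4\leq\gsp-1$.

This proves flatness and density. The image of $h$ is closed and contains the smooth spectral curves, so $h$ is surjective. The strictly semistable part of $M_b$ has dimension at most $2g\leq\gsp$, so $\dim M_b\leq\gsp$. Finally, the non-regular locus lies over the locus $\delta(b)\geq1$, where it is nowhere dense in the fibers, and over $b=0$, which has codimension $c\geq2$.
\end{proof}

\subsection{Amplitude and codimension}
A perfect complex has \emph{amplitude} in $[k,k']$ if all its derived fibers have cohomology in these degrees.

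\begin{lemma}\label{lem:amp}
Let $K$ be a perfect complex on a smooth stack with amplitude in $[-m,0]$. Then every irreducible component of $\Supp K$ has codimension at most $m$. If $\Supp K$ has codimension at least $m$, then $K$ is a Cohen--Macaulay sheaf.
\end{lemma}

\begin{proof}
Work on a smooth chart. Let $H^k(K)$ be the lowest nonzero cohomology sheaf, and let $\eta$ be an associated point of it, of codimension $r$. Its stalk at $\eta$ has projective dimension $r$. So the derived fiber of $K$ at $\eta$ has cohomology in degree $k-r$, and $r\leq m+k\leq m$. Applying this after localizing at the generic point of a component gives the first claim. If $r\geq m$, then $k=0$. In that case $K$ is a sheaf of projective dimension at most $m$ and codimension $m$, so it is Cohen--Macaulay.
\end{proof}

\subsection{The Poincar\'e sheaf}
Let $\chi$ and $\chi'$ be arbitrary for now, and put
\[
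\cM'=\cM(\chi'),\qquad\cY=\cM'\times_B\cM.
\]
By Lemma~\ref{lem:hitchin}, $\cY$ is a local complete intersection of codimension $c$ in $\cM'\times\cM$. We write its points as pairs $(F,\phi),(E,\theta)$. If one of the sheaves $F,E$ on $C_b$ is a line bundle, set
\begin{equation}\label{pairing}
\langle F,E\rangle=\det R\Gamma(F\otimes_{\cO_{C_b}}E)\otimes\det R\Gamma(F)^{-1}\otimes\det R\Gamma(E)^{-1}\otimes\det R\Gamma(\cO_{C_b}).
\end{equation}
This is a line bundle of weight $(e,w)$ on an open substack of $\cY$ whose complement has codimension at least two. Let $\cP$ be its underived direct image to $\cY$.

\begin{thm}\emph{(Li \cite{Li})}\label{thm:CM}
The sheaf $\cP$ is maximal Cohen--Macaulay on $\cY$.
\end{thm}

We prove this in Section~\ref{sec:CM}. We often use that a Cohen--Macaulay sheaf is the direct image of its restriction to the complement of any closed subset of codimension at least two in its support.

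\begin{cor}\label{cor:P}
\leavevmode
\begin{enumerate}
\item The sheaf $\cP$ is flat over $\cM'$. For $x\in\cM'_b$, its restriction $\cP_x$ is a nonzero maximal Cohen--Macaulay sheaf on $\cM_b$.
\item Let $N$ vary in the stack of line bundles on spectral curves which have degree zero on each irreducible component. There is an isomorphism of families
\[
\cP(F,E\otimes N)\cong\cP(F,E)\otimes\langle F,N\rangle.
\]
\end{enumerate}
The same statements hold with the two factors exchanged.
\end{cor}

\begin{proof}
(1) The map $\cY\to\cM'$ is flat and surjective, and $\Supp\cP=\cY$. A regular system of parameters on a chart of $\cM'$ is part of a system of parameters on $\cY$, so it is a regular sequence on $\cP$.

(2) The stack of such $N$ is smooth over $B$, and tensoring with $N$ preserves semistability. So both sides are maximal Cohen--Macaulay. They agree where $E$ and $F$ are regular, by bimultiplicativity.
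\end{proof}

\section{The Cohen--Macaulay property of the Poincar\'e sheaf}\label{sec:CM}
To prove Theorem~\ref{thm:CM}, we embed a chart of $\cY$ in a smooth stack, with codimension $d$ say, and represent $\cP$ by a complex of amplitude in $[-d,0]$.

\subsection{A Koszul complex}
Over a base $S$, suppose given a family $(E,\theta)$ with $\theta^2=b$, a family of effective divisors $D\subset C\times S$ of degree $d$, and a section $\sigma$ of $L|_D$. Let $q\colon\widetilde S\to S$ be the pull-back of the finite flat map $C^d\to\Sym^dC$, and let $p_1,\ldots,p_d\colon\widetilde S\to D$ be the tautological points. Define
\[
\cK=\Big(q_*\bigotimes_{i=1}^dp_i^*\big[E\otimes L^{-1}\xrightarrow{\ \theta-\sigma\ }E\big]\Big)^{\mathrm{sgn}}.
\]
Here $E$ is in degree zero, and we take the sign-isotypic part for the symmetric group. This is a complex of vector bundles in degrees $[-d,0]$, and its formation commutes with base change.

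Let $\Sigma\subset S$ be the closed locus defined by the equation $\sigma^2=b$ on $D$. Let $E_\sigma$ be the cokernel of $\theta-\sigma$ on $D$, viewed also as an $\cO_S$-module.

\begin{lemma}\label{lem:K}
The complex $\cK$ is exact outside $\Sigma$. If $E$ is regular, then $H^0(\cK)\cong\bigwedge^dE_\sigma$, and this is a line bundle on $\Sigma$.
\end{lemma}

\begin{proof}
Take a point outside $\Sigma$, with $D=\sum m_pp$. Extend $\sigma$ to an affine open set $C^\circ\supset D$, and let $D$ vary in $\Sym^dC^\circ$. The map $\theta-\sigma$ has determinant $\sigma^2-b\neq0$. So it resolves a sheaf $G$ of finite length on $C^\circ$, and $\cK$ resolves $(q_*G^{\boxtimes d})^{\mathrm{sgn}}$. The stalk of this sheaf at $D$ is $\bigotimes_p\bigwedge^{m_p}_\CC G_p$. It vanishes, because $\dim G_p=\mathrm{ord}_p(\sigma^2-b)<m_p$ for some $p$.

If $E$ is regular, then locally on $S$ a cyclic vector identifies $E_\sigma$ with $\cO_D/(f)$, where $f=\sigma^2-b$. Antisymmetrization gives an isomorphism $\bigwedge^d\cO_D\cong(q_*\cO_{\widetilde S})^{\mathrm{sgn}}$, since both sides are freely generated by the Vandermonde determinant. It carries $f\cO_D\wedge\bigwedge^{d-1}\cO_D$ onto the sign part of the ideal $(p_1^*f,\ldots,p_d^*f)$. Hence the natural map $\bigwedge^dE_\sigma\to H^0(\cK)$ is an isomorphism. Its source is locally the quotient of $\cO_S$ by the matrix entries of $f\colon\cO_D\to\cO_D$, and this quotient is $\cO_\Sigma$.
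\end{proof}

\subsection{Local charts}
Let $V$ be a smooth affine chart of the stack of rank two bundles, with universal bundle $F$. Suppose given a line bundle $I$ on $C$ and a nowhere vanishing map $s\colon I\to F$ on $C\times V$, such that
\[
W=I^{-1}\otimes(F/I)\otimes L
\]
has degree $d>2l$. Given any one bundle, if $\deg I\ll0$, then a general map from $I$ to it extends to such a chart. There are exact sequences
\begin{gather*}
0\to L^2\otimes W^{-1}\to\mathcal End_0(F)\otimes L\to I^{-1}\otimes F\otimes L\to0,\\
0\to L\to I^{-1}\otimes F\otimes L\to W\to0.
\end{gather*}
Let $R\to V$ be the vector bundle with fibers $\Hom(I,F\otimes L)$. For $t\in R$, let $\bar t\in H^0(W)$ be its image. The map $t\mapsto\bar t$ is surjective, since $H^1(L)=0$.

As $d>2l$, the map $\phi\mapsto t=\phi s$ embeds the scheme of Higgs fields on $F$ as a closed subscheme of $R$. Remove the unstable Higgs fields from $R$. Then the pull-back $\cY_V$ of $\cY$ to $V$ is closed in $R\times\cM$, of codimension
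\[
(l+1-g)+(d+1-g)-3(l+1-g)+c=d.
\]

Let $\rho\colon\widetilde R\to R$ be the blow-up of $\{\bar t=0\}$. Its points are the pairs $(t,D)$ with $D\in|W|$ and $\bar t|_D=0$. On $D$ we can therefore write $t=-\sigma s$ for a unique section $\sigma$ of $L|_D$. This gives a complex $\cK$ on $\widetilde R\times\cM$. Put $R^\circ=\{\bar t\neq0\}$, which is open in both $R$ and $\widetilde R$.

\begin{lemma}\label{lem:chart}
On $R^\circ\times\cM$, the complex $\cK$ resolves $\cP$, up to a line bundle from $V\times\cM$. In particular, $\cP$ is Cohen--Macaulay there.
\end{lemma}

\begin{proof}
In a local basis $s,s'$ of $F$, write $t=-\sigma s+\bar ts'$. The only possible Higgs field with $\phi s=t$ and $\phi^2=b$ is
\[
\phi=\begin{pmatrix}-\sigma&(b-\sigma^2)/\bar t\\ \bar t&\sigma\end{pmatrix}.
\]
It has no poles exactly when $\sigma^2=b$ on $D$. So $\Sigma=\cY_V$ over $R^\circ$, scheme-theoretically. By Lemmas~\ref{lem:amp} and~\ref{lem:K}, $\cK$ resolves a Cohen--Macaulay sheaf of codimension $d$. It suffices to identify this sheaf with $\cP$ where $E$ is regular.

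The section $s$ gives an exact sequence of sheaves on $C_b$,
\[
0\to I\otimes\cO_{C_b}\to F\to(F/I)|_D\to0,
\]
and $\phi$ acts on the last term by $\sigma$. Tensoring with the line bundle $E$ gives
\[
\det R\Gamma(F\otimes_{\cO_{C_b}}E)\cong\det R\Gamma(I\otimes E)\otimes\mathrm{Nm}_D(F/I)\otimes\textstyle\bigwedge^dE_\sigma.
\]
The norm $\mathrm{Nm}_D(F/I)$ is the Deligne pairing of $W$ and $F/I$ on $C$. So every factor of \eqref{pairing} other than $\bigwedge^dE_\sigma=H^0(\cK)$ comes from $V\times\cM$.
\end{proof}

\subsection{Vanishing Higgs fields}
\begin{proof}[Proof of Theorem~\ref{thm:CM}]
Fix a point of $\cY$. If $\phi\neq0$, a general $s$ is not an eigenvector of $\phi$, and Lemma~\ref{lem:chart} applies. By symmetry we are also done if $\theta\neq0$.

Suppose that $\phi=\theta=0$. Then $F$ and $E$ are semistable as vector bundles. Restrict to the open parts of $V$ and $\cM$ where this holds, so that nothing is removed from $R$. Put $\mu=\frac12\deg E$. Since $l\geq2g-1$, there is an integer $j$ with
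\begin{equation}\label{j}
2g-2<\mu+j\leq l.
\end{equation}
Set $\cG=R\rho_*\cK(j)$ on $R\times\cM$, where $\cO(1)$ is pulled back from $|W|=\mathbb P^{d-g}$.

Where $\bar t=0$, the section $\sigma$ is defined on all of $C$. As $d>2l$, the equation $\sigma^2=b$ on $D$ then forces $\sigma^2=b$. So, up to a line bundle, $\cG$ agrees with $\cP$ outside the locus $\{\bar t=0,\ \sigma^2=b\}$. This locus has codimension $(d+1-g)+c\geq d+2$. By Lemma~\ref{lem:amp}, it therefore suffices to show that $\cG$ has amplitude in $[-d,0]$. Equivalently, we must show that
\begin{equation}\label{bounds}
\cG\in D^{\leq0}\qquad\text{and}\qquad\cG^\vee=R\rho_*\big(\cK^\vee(-j)\otimes\omega_\rho\big)\in D^{\leq d}.
\end{equation}

Over a point of $V$, the space $\widetilde R$ is the total space of $H^0(L)\otimes\cO\oplus\cO(-1)$ over $|W|$, and $\omega_\rho=\cO(g-d)$. The terms of $\cK$ are pulled back from $|W|$. For such a bundle, $R^i\rho_*$ vanishes for all $i>k$ as soon as its twists by $\cO(m)$, $m\geq0$, have no cohomology on $|W|$ in degrees above $k$.

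Let $q\colon X\to|W|$ be the preimage of $|W|$ in $C^d$. Since $\Sym^dC$ is a projective bundle over $\Pic^d(C)$, we have on $X$
\[
q^*\cO(1)=\cO(p_0)^{\boxtimes d},\qquad\omega_q=\Omega_C^{\boxtimes d}\otimes q^*\cO(d-g+1).
\]
The term $\cK^{-k}$ is a summand of a sum of bundles $q_*(G_1\boxtimes\cdots\boxtimes G_d)$, in which $d-k$ factors equal $E$ and $k$ factors equal $E\otimes L^{-1}$. We apply Lemma~\ref{lem:vanish} below twice.
\begin{itemize}
\item In $\cK^{-k}(j+m)$, the $d-k$ factors $E((j+m)p_0)$ have slope greater than $2g-2$, by \eqref{j}. So there is no cohomology above degree $k$.
\item In $(\cK^{-k})^\vee(m-j)\otimes\omega_\rho$, duality for $q$ turns the factors into $G_i^\vee\otimes\Omega_C((1-j+m)p_0)$. The $k$ factors with $G_i=E\otimes L^{-1}$ have slope greater than $2g-2$, by \eqref{j}. So there is no cohomology above degree $d-k$.
\end{itemize}
These two bounds give \eqref{bounds}.
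\end{proof}

It remains to prove the vanishing statement used above.

\begin{lemma}\label{lem:vanish}
Let $G_1,\ldots,G_d$ be vector bundles on $C$, of which at least $d-k$ are semistable of slope greater than $2g-2$. Then $H^i(X,G_1\boxtimes\cdots\boxtimes G_d)=0$ for $i>k$.
\end{lemma}

\begin{proof}
Let $N$ be a universal line bundle on $C\times J$, and put $\widehat G_i=R\mathrm{pr}_{J*}(G_i\otimes N)$. The scheme $X$ is the fiber over $W$ of the flat map $C^d\to\Pic^d(C)$. Express the skyscraper sheaf at $W$ by \eqref{mumford}. The Poincar\'e bundle pulls back to $N^{\boxtimes d}$ on $C^d\times J$, up to a line bundle $\ell$ on $J$. The K\"unneth formula then gives
\[
R\Gamma(X,G_1\boxtimes\cdots\boxtimes G_d)\cong R\Gamma(J,\widehat G_1\otimes\cdots\otimes\widehat G_d\otimes\ell)[g].
\]
All the $\widehat G_i$ lie in degrees $\leq1$, and at least $d-k$ of them lie in degree $0$. Since $\dim J=g$, the right side lies in degrees $\leq k$.
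\end{proof}

\section{Full faithfulness via a dimension estimate}\label{sec:dim}
In this section we determine where the $\Ext$ groups between the sheaves $\cP_x$ can be nonzero. The parities of $\chi$ and $\chi'$ are arbitrary until Subsection~\ref{subsec:ff}.

\subsection{The support estimate}
Regard $\cP$ as a perfect complex on $\cM'\times\cM$, and $\cP_x$ as a sheaf on $\cM$. By Corollary~\ref{cor:P}, $\cP_x$ locally has projective dimension $c$. Since $\pi_*$ is exact and $\dim M_b\leq\gsp$, we get
\begin{equation}\label{range}
\Ext^i_\cM(\cP_x,\cP_{x'})=0\qquad\text{for }i\notin[0,n].
\end{equation}
Taking $\RHom$ along $\cM$ in families gives a perfect complex $\cQ$ on $\cM'\times\cM'$ with derived fibers $\RHom_\cM(\cP_x,\cP_{x'})$. Its support $Z$ lies in $\cM'\times_B\cM'$.

\begin{lemma}\label{lem:support}
The codimension of $Z$ in $\cM'\times\cM'$ is at least $n$. The part of $Z$ which does not consist of pairs of line bundles on an integral spectral curve has codimension greater than $n$.
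\end{lemma}

\begin{proof}
Let $(x,x')=(F,F')$ be a point of $Z$ over $b$. The derived restriction of $\cP_x$ from $\cM$ to $\cM_b$ has finitely many cohomology sheaves, each a sum of copies of $\cP_x$. So one of the finite-dimensional spaces $H=\Ext^i_{\cM_b}(\cP_x,\cP_{x'})$ is nonzero.

Let $N_p$ be a family of line bundles on $C_b$ of degree zero on each component, with $p$ running over a curve $C^\circ$. Tensoring with $N_p$ is an automorphism of $C^\circ\times\cM_b$ over $C^\circ$. By Corollary~\ref{cor:P}(2), it induces an isomorphism
\[
H\otimes\cO_{C^\circ}\cong H\otimes\langle F',N_p\rangle\otimes\langle F,N_p\rangle^{-1}.
\]
Taking determinants shows that $\langle F,N_p\rangle$ and $\langle F',N_p\rangle$ have the same class in $\Pic(C^\circ)\otimes\mathbb Q$.

Suppose that $b\neq0$. Let $C^\circ$ be a connected component of the smooth locus $C_b^{\mathrm{sm}}$, fix $p'\in C^\circ$, and take $N_p=\cO(p-p')$. Then $\langle F,N_p\rangle\cong F|_{C^\circ}$. Thus $F$ and $F'$ agree in $\Pic(C_b^{\mathrm{sm}})\otimes\mathbb Q$.

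Let $\widetilde J$ be the Jacobian of the normalization of $C_b$. The kernel of $\widetilde J\to\Pic(C_b^{\mathrm{sm}})\otimes\mathbb Q$ is countable. So for any $F,F'\in\cM'_b$, the closed set
\[
\{N\in\Pic^0(C_b):(F,F'\otimes N)\in Z\}
\]
lies in countably many fibers of the surjection $\Pic^0(C_b)\to\widetilde J$, and has codimension at least $\dim\widetilde J$. Let $\Pic^0(C_b)$ act on the second factor of $\cM'_b\times\cM'_b$. Pulling back by the action map, we see that $Z$ meets each invariant closed substack in codimension at least $\dim\widetilde J$. We apply this to the whole fiber and to its non-regular locus.

By Lemma~\ref{lem:hitchin}, the part of $Z$ with $\delta(b)=k$ therefore has codimension at least
\[
c+k+(\gsp-k)=n.
\]
The bound improves by one where $C_b$ is reducible, and also where $F$ or $F'$ is not regular.

Suppose that $b=0$. Take $C^\circ=C$, and let $N_p$ be the pull-back of $\cO_C(p-p_0)$. Then $\langle F',N_p\rangle\otimes\langle F,N_p\rangle^{-1}\cong\det F'\otimes\det F^{-1}$, so this line bundle on $C$ is torsion. The same argument with the action of $J$ shows that $Z$ has codimension at least $g$ in $\cM'_0\times\cM'_0$. This part of $Z$ thus has total codimension at least $2c+g$, and
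\[
2c+g-n=l-(2g-2)>0.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:orth}
If $\RHom_\cM(\cP_x,\cP_{x'})\neq0$, then $x$ and $x'$ have the same image in the good moduli space of $\cM'$.
\end{prop}

\begin{proof}
The conclusion is a closed condition. So we may assume that $(x,x')=(F,F')$ is a general point of a component of $Z$. By \eqref{range} and Lemma~\ref{lem:amp}, this component has codimension at most $n$. By Lemma~\ref{lem:support}, its codimension is exactly $n$, and $F,F'$ are line bundles on an integral curve $C_b$. Moreover $\Hom(\cP_x,\cP_{x'})\neq0$. Otherwise $\cQ$ would have amplitude in $[1,n]$ near $(x,x')$, and the codimension would be less than $n$.

Put $\xi=F'\otimes F^{-1}\in\Pic^0(C_b)$. The line bundle $\cP_{x'}\otimes\cP_x^{-1}=\langle\xi,-\rangle$ descends to $M_b$, where it is algebraically equivalent to zero and has a nonzero section. The projective scheme $M_b$ is integral, because it is Cohen--Macaulay and its regular locus is smooth, connected and dense. So this line bundle is trivial. Its pull-back along the Abel--Jacobi map $C_b\to M_b$, $p\mapsto\mathcal I_p\otimes N$, with $N$ a line bundle of suitable degree, is $\xi^{-1}$ by \eqref{pairing}. Hence $F\cong F'$.
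\end{proof}

\subsection{Full faithfulness}\label{subsec:ff}
Assume that $\chi'$ is odd, so that $\cM'=T\times B\CC^*$ with $T$ smooth of dimension $n$. We identify $D^b(\cM')_{-e}$ with $D^b(T)$, and regard $\cP$ as a sheaf on $T\times\cM$. Its support is proper over $\cM$, and the good moduli space of its support is proper over $T$. So it defines a functor
\[
\Phi\colon D^b(T)\to D^b(\cM)_w,\qquad\Phi(\cO_x)=\cP_x,
\]
with left and right adjoints
\begin{equation}\label{adjoints}
\Phi^L(\cN)=\big(R\mathrm{pr}_{T*}(\cP\otimes\cN^\vee)\big)^\vee,\qquad
\Phi^R(\cN)=R\mathrm{pr}_{T*}(\cP^\vee\otimes\cN)\otimes\omega_T[n].
\end{equation}

\begin{thm}\label{thm:ff}
The functor $\Phi$ is fully faithful.
\end{thm}

\begin{proof}
Applying $\Phi$ to the family of skyscraper sheaves gives a morphism of perfect complexes on $T\times T$ with fibers
\[
\RHom_T(\cO_x,\cO_{x'})\to\RHom_\cM(\cP_x,\cP_{x'}).
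\]
By Bridgeland's criterion, it suffices to show that its cone $K$ vanishes. Both sides lie in degrees $[0,n]$, and the map is injective in degree zero because $\cP_x\neq0$. So $K$ has amplitude in $[0,n]$. It is supported on the diagonal by Proposition~\ref{prop:orth}. By Lemma~\ref{lem:amp}, its support is a union of components of the diagonal. Each of these dominates $B$, by flatness. But $K$ vanishes over the smooth spectral curves, by Mukai's theorem. Hence $K=0$.
\end{proof}

\section{The symmetry of BPS categories: the $\mathrm{GL}$ case}\label{sec:image}
In this section we identify the image of $\Phi$ with $\TT=\TT(\chi)_w$ and deduce Theorem~\ref{thm:main}(1). We keep $\chi'$ odd until Subsection~\ref{subsec:GL}.

\subsection{The weights of the Poincar\'e sheaf}
A closed point $y\in\cM$ has stabilizer $\CC^*$, $(\CC^*)^2$ or $\mathrm{GL}(2)$. Call an irreducible representation of $\Aut(y)$ \emph{admissible} if scalars act with weight $w$ and, when $y$ is decomposable, its weights satisfy \eqref{window}. Thus $\TT$ consists of the complexes whose derived fibers at closed points involve only admissible representations.

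Let $\cP^y$ be the restriction of $\cP$ to $T\times\{y\}$. It is a sheaf with an action of $\Aut(y)$. Choose an ample line bundle $\cO_T(1)$, and put $\cV=\Phi(\cO_T(m))$ for $m\gg0$. By flatness and Serre's theorems, $\cV$ is a vector bundle whose fiber $\cV_y=H^0(\cP^y(m))$ generates $\cP^y(m)$. So the same irreducible representations occur in $\cV_y$ and in $\cP^y$.

\begin{lemma}\label{lem:types}
The irreducible representations occurring in $\cV_y$ are exactly the admissible ones.
\end{lemma}

\begin{proof}
This is clear for stable $y$. The other closed points are the sums $E_1\oplus E_2$ with $\theta=\mathrm{diag}(\alpha,-\alpha)$, $\alpha\in H^0(L)$. They form a connected family, so the set of weights of $\Aut(E_1)$ on $\cV_y$ is the same at all of them.

First take $\alpha\neq0$. Then $C_b=C_1\cup C_2$, where $E_i$ is supported on $C_i$ and $C_1\cdot C_2=l$. The sheaf $\cP^y$ is maximal Cohen--Macaulay on $T_b$, and line bundles are dense in $T_b$. So each weight of $\cP^y$ occurs at some line bundle $F$. By \eqref{pairing} it equals $a=\deg F|_{C_1}$, and $w-a=\deg F|_{C_2}$. Stability of $F$ gives
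\[
2\chi(F|_{C_i})>\chi(F)=\chi(F|_{C_1})+\chi(F|_{C_2})-l\qquad(i=1,2),
\]
that is, $|2a-w|<l$. Hence only admissible representations occur, at every $y$.

Next take $y=(E,0)$ with $E=E_1\otimes\CC^2$. Choose a reduced divisor $D_0$ of degree $l-1$. Let $x=(F_1\oplus F_2,\phi)$, where $F_1=F_2\otimes L^{-1}(D_0)$ and $\phi\colon F_2\to F_1\otimes L$ vanishes exactly on $D_0$. The only invariant line subbundle is $F_1$, of degree $\deg F_2-1$. So $x$ is stable, and it lies in $T$ for the right value of $\deg F_2$.

We compute the fiber of $\cP$ at $(x,y)$ by Lemma~\ref{lem:chart}. For general $s$, the $F_2$-component of $s$ has a reduced divisor of zeros $D_1$, disjoint from $D_0$. Then $t=\phi s$ vanishes exactly on $D_0+D_1$, and $D=D_0+2D_1$. So $\sigma$ cuts out $D_0+D_1$ in $D$, and $E_\sigma=E|_{D_0+D_1}$. Up to a character of $\Aut(y)=\mathrm{GL}(2)$, the fiber is therefore
\[
\Big(q_*\bigotimes_ip_i^*E_\sigma\Big)^{\mathrm{sgn}}
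=\bigotimes_{p\in D_0}E_p\otimes\bigotimes_{p\in D_1}\textstyle\bigwedge^2E_p.
\]
Scalars act on it with weight $w$, so it is $(\CC^2)^{\otimes(l-1)}\otimes\det^{(w-l+1)/2}$. It contains $\Sym^k\CC^2\otimes\det^{(w-k)/2}$ for all nonnegative $k=l-1,l-3,\ldots$. Since $w+l$ is odd, these are all the admissible representations of $\mathrm{GL}(2)$. Their weights are all the solutions of \eqref{window}. By the constancy of weights, this also settles the points with stabilizer $(\CC^*)^2$.
\end{proof}

\subsection{The essential image}
\begin{thm}\label{thm:image}
The essential image of $\Phi$ is $\TT$.
\end{thm}

\begin{proof}
The derived fiber of $\Phi(G)$ at $y$ is $R\Gamma(T,G\otimes\cP^y)$. So $\Phi$ takes values in $\TT$, by Lemma~\ref{lem:types}. By Theorem~\ref{thm:ff}, the cone of any unit map $\cN\to\Phi\Phi^L\cN$ is killed by $\Phi^L$. It thus suffices to show that an object $\cN\in\TT$ with $\Phi^L\cN=0$ is zero.

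Let $y$ be a closed point, and let $\cS$ be an admissible representation, viewed as a sheaf on $B\Aut(y)\subset\cM$. We need to show that $\RHom(\cN,\cS)=0$. Form the triangle
\[
\Phi\Phi^R\cS\to\cS\to\cS'.
\]
Since $\Phi^L\cN=0$, we have $\RHom(\cN,\cS)=\RHom(\cN,\cS')$. Since $\Phi^R\cS'=0$, we have $\RHom(\cV,\cS')=0$.

We claim that $\cS'$ is supported on $\pi^{-1}(\pi(y))$. By \eqref{adjoints}, $\Phi^R\cS$ is a summand of a sum of copies of $(\cP^y)^\vee\otimes\omega_T[n]$. By Serre duality, the derived fiber of $\Phi\Phi^R\cS$ at $y'$ is then a summand of a sum of copies of $\RHom_T(\cP^{y'},\cP^y)^\vee$. The claim follows from Proposition~\ref{prop:orth}, with the two factors exchanged.

We may therefore compute $\RHom(-,\cS')$ over any affine neighborhood of $\pi(y)$ in $M$. Suppose that the derived fiber of $\cN$ at $y$ lies in degrees $\leq k$. By Nakayama's lemma and the properties of $\pi$, the complex $\cN$ itself lies in degrees $\leq k$ over a small enough neighborhood. By Lemma~\ref{lem:types}, the $k$-th cohomology of the fiber is a quotient of some $\cV_y^{\oplus r}$. Since $\pi_*$ is exact, the quotient map lifts to a morphism
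\[
\cV^{\oplus r}[-k]\to\cN.
\]
Replacing $\cN$ by the cone does not change $\RHom(\cN,\cS')$. The new fiber at $y$ involves only admissible representations and lies in degrees $\leq k-1$. Repeating this moves $\cN$ into arbitrarily negative degrees. As $\cS'$ is bounded, every $\Ext^i(\cN,\cS')$ vanishes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(1)}\label{subsec:GL}
For odd $\chi'$, Theorems~\ref{thm:ff} and~\ref{thm:image} show that the kernel $\cP$ gives an equivalence
\begin{equation}\label{traceless}
\Phi\colon\TT(\chi')_{-e}\xrightarrow{\ \sim\ }\TT(\chi)_w.
\end{equation}
If $\chi'$ is even, then $\chi$ is odd, and $\cP$ gives an equivalence $\TT(\chi)_{-w}\to\TT(\chi')_e$ in the other direction. By \eqref{adjoints}, its inverse is $\cN\mapsto\Phi(\cN^\vee)^\vee$, where $\Phi$ again denotes the functor from $\cM'$ to $\cM$ with kernel $\cP$. Duality negates all weights and so preserves \eqref{window}. Hence \eqref{traceless} is an equivalence in this case too.

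Finally, subtracting half the trace from the Higgs field identifies $\cM^L(2,\chi)$ with $\cM(\chi)\times H^0(L)$. This is compatible with the spectral curves and with \eqref{pairing}. Take the kernel $\cP$ relative to $H^0(L)$. The weight condition can be checked after derived restriction to each point of $H^0(L)$, and so can the invertibility of the adjunction maps. So \eqref{traceless} gives the required equivalence. By the definition of $\cP$, it is linear over the Hitchin base and extends the Fourier--Mukai transform. \qed

\section{The $\mathrm{SL}/\mathrm{PGL}$ duality}\label{sec:SL}
In this section we deduce Theorem~\ref{thm:main}(2) from \eqref{traceless}. We use the maps $i\colon\cM_A\to\cM$ and $u\colon\cM'\to\cM'/J$ of Subsection~\ref{subsec:def}. Note that $u^!\cong u^*[g]$. Different choices of $A$ are related by the action of $J$, so we may take $A=L^{-1}(ep_0)$.

\subsection{Descent of the kernel}
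For $N\in J$, pulled back to $C_b$, the line $\langle N,E\rangle$ is the Deligne pairing of $N$ and $\det E\otimes L$ on $C$. So Corollary~\ref{cor:P}(2) gives
\begin{equation}\label{equivariance}
\cP(F\otimes N,E)\cong\cP(F,E)\otimes\Lambda(N,\det E\otimes A^{-1}),
\end{equation}
where $\Lambda$ is the Poincar\'e bundle on $J\times J$. Normalize this isomorphism to be the identity at $N=\cO$. It then satisfies the cocycle condition, because $J\times J$ has only constant functions. The last factor is trivial on $\cM_A$. Hence $(1\times i)^*\cP$ descends to a sheaf $\overline\cP$ on $(\cM'/J)\times\cM_A$. By the projection formula and base change, the functor $\overline\Phi$ with this kernel satisfies
\begin{equation}\label{square}
\overline\Phi u_*\cong i^*\Phi.
\end{equation}

\begin{lemma}\label{lem:mate}
The morphism $\Phi u^!\to i_*\overline\Phi$ adjoint to $i^*\Phi u^!\cong\overline\Phi u_*u^!\to\overline\Phi$ is an isomorphism.
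\end{lemma}

\begin{proof}
It is induced by the map of kernels $(u\times1)_*\cP[g]\to(1\times i)_*\overline\cP$ which is adjoint to the trace map of $u$. Pull this map back to $\cM'\times\cM$. By \eqref{equivariance}, it becomes the tensor product of $\cP$ with the pull-back of $R\mathrm{pr}_*\Lambda[g]\to\cO_0$ along the smooth map $E\mapsto\det E\otimes A^{-1}$. This is an isomorphism by \eqref{mumford}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(2)}
Write $\TT'=\TT(\chi')_{-e}$ and $\TT'_{\mathrm{PGL}}=\TT^L_{\mathrm{PGL}(2)}(\chi')_{-e}$. We first show that $u_*\TT'$ generates $\TT'_{\mathrm{PGL}}$ as a thick subcategory.

The derived fibers of $u^*u_*G$ are the cohomologies of $G$ along the orbits of $J$, and the weight condition is $J$-invariant. So $u_*\TT'\subset\TT'_{\mathrm{PGL}}$. Conversely, for a fiber $\cM'_{A'}$ of the determinant, the map $v\colon\cM'_{A'}\to\cM'/J$ is a torsor under the finite group $J[2]$. So any $H\in\TT'_{\mathrm{PGL}}$ is a summand of
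\[
v_*v^*H=u_*\big(u^*H\otimes{\det}^*\cO_{A'}\big).
\]
Stabilizers act trivially on ${\det}^*\cO_{A'}$, so the object in parentheses lies in $\TT'$.

For $G\in\TT'$ and $H\in\TT'_{\mathrm{PGL}}$, we combine \eqref{traceless}, Lemma~\ref{lem:mate} and \eqref{square} to get
\begin{align*}
\RHom(u_*G,H)&\cong\RHom(G,u^!H)\cong\RHom(\Phi G,\Phi u^!H)\\
&\cong\RHom(\Phi G,i_*\overline\Phi H)\cong\RHom(\overline\Phi u_*G,\overline\Phi H).
\end{align*}
By the definition of the morphism in Lemma~\ref{lem:mate}, the composite is the map induced by $\overline\Phi$. So $\overline\Phi$ is fully faithful on $\TT'_{\mathrm{PGL}}$. This category is idempotent complete, so its image is the thick subcategory generated by
\[
\overline\Phi u_*\TT'=i^*\Phi\TT'=i^*\TT(\chi)_w.
\]
By definition, that subcategory is $\TT^L_{\mathrm{SL}(2)}(\chi)_w$. \qed

\begin{thebibliography}{SVdB}

\bibitem[Al]{Al} J.~Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013).

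\bibitem[Ar1]{Ar1} D.~Arinkin, \emph{Cohomology of line bundles on compactified Jacobians}, Math. Res. Lett. \textbf{18} (2011).

\bibitem[Ar2]{Ar2} D.~Arinkin, \emph{Autoduality of compactified Jacobians for curves with plane singularities}, J. Algebraic Geom. \textbf{22} (2013).

\bibitem[BNR]{BNR} A.~Beauville, M.~S.~Narasimhan and S.~Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. \textbf{398} (1989).

\bibitem[Br]{Br} T.~Bridgeland, \emph{Equivalences of triangulated categories and Fourier--Mukai transforms}, Bull. London Math. Soc. \textbf{31} (1999).

\bibitem[BM]{BM} T.~Bridgeland and A.~Maciocia, \emph{Fourier--Mukai transforms for K3 and elliptic fibrations}, J. Algebraic Geom. \textbf{11} (2002).

\bibitem[CL]{CL} P.-H.~Chaudouard and G.~Laumon, \emph{Un th\'eor\`eme du support pour la fibration de Hitchin}, Ann. Inst. Fourier \textbf{66} (2016).

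\bibitem[De]{De} P.~Deligne, \emph{Le d\'eterminant de la cohomologie}, Contemp. Math. \textbf{67} (1987).

\bibitem[Du]{Du} F.~Ducrot, \emph{Cube structures and intersection bundles}, J. Pure Appl. Algebra \textbf{195} (2005).

\bibitem[FHR]{FHR} E.~Franco, R.~Hanson and J.~Ruano, \emph{Fourier--Mukai transform for fine compactified Prym varieties}, arXiv:2206.12349.

\bibitem[GS]{GS} M.~Groechenig and S.~Shen, \emph{Complex K-theory of moduli spaces of Higgs bundles}, arXiv:2212.10695.

\bibitem[Ha]{Ha} M.~Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001).

\bibitem[Li]{Li} M.~Li, \emph{Construction of the Poincar\'e sheaf on the stack of rank $2$ Higgs bundles}, arXiv:1801.02993.

\bibitem[MRV]{MRV} M.~Melo, A.~Rapagnetta and F.~Viviani, \emph{Fourier--Mukai and autoduality for compactified Jacobians, I and II}, arXiv:1207.7233 and arXiv:1308.0564.

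\bibitem[Mu1]{Mu1} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981).

\bibitem[Mu2]{Mu2} S.~Mukai, \emph{Fourier functor and its application to the moduli of bundles on an abelian variety}, Adv. Stud. Pure Math. \textbf{10} (1987).

\bibitem[Mum]{Mum} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Ni]{Ni} N.~Nitsure, \emph{Moduli space of semistable pairs on a curve}, Proc. London Math. Soc. \textbf{62} (1991).

\bibitem[PT]{PT} T.~P\u adurariu and Y.~Toda, \emph{Quasi-BPS categories for Higgs bundles}, arXiv preprint, August 2024.

\bibitem[SVdB]{SVdB} \v S.~\v Spenko and M.~Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. \textbf{210} (2017).

\bibitem[To1]{To1} Y.~Toda, \emph{A proof of Dolbeault geometric Langlands for $\mathrm{GL}_2$ with reduced spectral curves}, arXiv:2602.09359.

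\bibitem[To2]{To2} Y.~Toda, \emph{The Dolbeault geometric Langlands-type conjecture for smooth surfaces}, arXiv:2611.33778.

\end{thebibliography}

\end{document}
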